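\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\red}{\partial_{\mathrm{red}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Short proofs of smoothness and geometric estimates\\ for one-phase free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main results of Leit\~ao and Teixeira on functionals with a discontinuity of the type $\chi_{\{u>0\}}$. The theorem that flat free boundaries are $C^{1,\gamma}$ is proved without a Harnack inequality at the free boundary: a flat solution is compared directly with a Poisson integral. Optimal growth, nondegeneracy, and the density and Hausdorff estimates are derived from explicit competitors and one differential inequality, for kernels that are only measurable in space and convex in the gradient. An example shows that the pointwise gradient bound requires more than continuity of the kernel.
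\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be smooth and bounded, let $1<p<\infty$, and let $0\le\phi\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$. This paper concerns the minimizers, among functions with trace $\phi$, of
\begin{equation}\label{F}
\mathfrak F(u)=\int_\Omega G(X,\nabla u)+f(X)(u^+)^m+Q(X)\chi_{\{u>0\}}\,dX ,
\end{equation}
under the following hypotheses.
\begin{itemize}
\item[(G)] $G$ is measurable in $X$, convex in $\xi$, and $\lambda|\xi|^p\le G(X,\xi)\le\lambda^{-1}|\xi|^p$ for some $\lambda>0$.
\item[(g)] $1\le m<p$, the functions $f,Q$ are measurable, $|f|\le K$, and $0<\epsilon\le Q\le\epsilon^{-1}$.
\end{itemize}
The model is $G=\langle A(X)\xi,\xi\rangle^{p/2}$ with $A$ uniformly positive definite. Constants determined by these data are called \emph{universal}. We write $\Gamma=\Gamma(u)$ for the free boundary, the part of $\partial\{u>0\}$ inside the domain.

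The theory was founded by Alt and Caffarelli \cite{AC} and extended to the $p$-Laplacian by Danielli and Petrosyan \cite{DP}. Leit\~ao and Teixeira \cite{LT} treat \eqref{F} under stronger hypotheses than (G) and (g). Their main results are the optimal gradient estimate, nondegeneracy, the Hausdorff estimates for $\Gamma$ and, as the final theorem, the $C^{1,\gamma}$ regularity of flat free boundaries for
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
\dv(A(X)\nabla u)&=&mf(X)u^{m-1}&\text{in }\{u>0\},\\
\langle A\nabla u,\nabla u\rangle&=&Q&\text{on }\Gamma(u).
\end{array}\right.
\end{equation}
We reprove these results. One of them has to be amended: the bound for $\|\nabla u\|_{L^\infty}$ in \cite[Theorem 3.1]{LT} is false for kernels that are merely continuous in $X$ (Remark \ref{counter}). We prove its free boundary content, linear growth, in full generality. The pointwise bound follows whenever the equation has an interior gradient estimate, which \cite{LT} uses implicitly.

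Flatness theorems for viscosity solutions begin with Caffarelli \cite{C}. The simplest proof known to us is De Silva's \cite{D}, inspired by Savin \cite{S}. It is followed in \cite{LT}, in the monograph \cite{V}, and in current work such as \cite{Fa}. For minimizers there is also a variational linearization; see \cite{ASW} and its references. To show that $w=(u-X_n)/\eps$ is nearly harmonic when $u$ is $\eps$-flat, De Silva's proof takes five steps:
\begin{enumerate}
\item a partial Harnack inequality up to the free boundary;
\item its iteration, which gives a H\"older modulus for $w$ down to scale $\eps$;
\item compactness of the graphs of $w$ over varying domains;
\item a touching argument, showing that the limit is a viscosity solution of the Neumann problem;
\item smoothness of such viscosity solutions.
\end{enumerate}
Our main observation is that the touching argument and interior compactness suffice. Interior estimates control $w$ on a sphere, except near the equator, where $w$ is still bounded. The equator has harmonic measure zero, so some positive harmonic function blows up on it. Adding a small multiple of that function to a Poisson integral gives a barrier that can touch $w$ only inside the ball. This is the classical Phragm\'en--Lindel\"of device; we have not seen it used in place of the partial Harnack inequality. The linearization, the even reflection, the tilt of the barrier and the final iteration are as in \cite{D}.

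In Section \ref{S2} we construct minimizers and prove that they are continuous. Section \ref{S3} gives the growth estimates, and Section \ref{S4} deduces that
\[
\cH^{n-1}(\Gamma\cap B_r(Z))\sim r^{n-1}\quad(Z\in\Gamma),\qquad \cH^{n-1}(\Gamma\setminus\red\{u>0\})=0 .
\]
These estimates use no harmonic replacement, Harnack inequality or blow-up. The method is De Giorgi's, with cones in place of cut-off functions and a differential inequality as in \cite[Chapter 2]{LU}. Density estimates by energy comparison with radial barriers go back to \cite{CC}. Growth estimates in heterogeneous media are proved in \cite{PV,PT}, and Theorem \ref{growth} could also be deduced from the Harnack inequality of \cite{DT}.

Section \ref{S5} contains the flatness result, Theorem \ref{main}, and the smoothness of the reduced free boundary. The proof of Theorem \ref{main} is independent of the earlier sections. Its new step is Lemma \ref{key}.

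\section{Existence and H\"older continuity of minimizers}\label{S2}

We use Sobolev's inequality in the form
\begin{equation}\label{sob}
\|w\|_{L^q}\le C|\{w>0\}|^{1/n}\|\nabla w\|_{L^q},\qquad 0\le w\in W^{1,q}_0,\quad q\in\{1,p\}.
\end{equation}

\begin{theorem}
Minimizers exist, and each satisfies $0\le u\le M$ with $M$ universal.
\end{theorem}

\begin{proof}
Since $m<p$, we have $\mathfrak F(v)\ge\frac\lambda2\|\nabla v\|_p^p-C$. So some minimizing sequence converges weakly in $W^{1,p}$, in $L^p$, and a.e. Along it, the first term of $\mathfrak F$ is lower semicontinuous by convexity, the second is continuous, and the third is lower semicontinuous by Fatou's lemma. Thus minimizers exist. Each has $\|u\|_{W^{1,p}}\le C$, and comparison with $u^+$ gives $u\ge0$.

Let $t\ge1+\|\phi\|_\infty$ and $U_t=\{u>t\}$. Comparison with $\min(u,t)$ and \eqref{sob} give
\[
\int_{U_t}|\nabla u|^p\le C\int_{U_t}u^p\le C|U_t|^{p/n}\int_{U_t}|\nabla u|^p+Ct^p|U_t| .
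\]
For universally large $t$, the first term on the right is absorbed. Then $J(t)=\int(u-t)^+$ satisfies $J\le Ct|U_t|^{1+1/n}$ and $J'=-|U_t|$. Hence $(J^{1/(n+1)})'\le-ct^{-n/(n+1)}$ while $J>0$, and $J$ vanishes at a universal level $M$.
\end{proof}

From now on $u$ is a minimizer. Put $e(v)=G(X,\nabla v)+Q\chi_{\{v>0\}}$. If $v-u\in W_0^{1,p}(\Omega)$, comparison with $\min(v^+,M)$ gives
\begin{equation}\label{basic}
\int_{\{v\ne u\}}e(u)-e(v)\le C_*\int\min(|u-v|,1),
\end{equation}
with $C_*$ universal. We shall apply this to families of cones, by means of the next lemma.

\begin{lemma}\label{ode}
Let $L>0$, and let $w_s\ge0$, $a\le s\le b$, belong to $W_0^{1,p}$ of a ball. Put $E_s=\{w_s>0\}$ and $J(s)=\int w_s$. Suppose that $J$ is Lipschitz, that $J>0$ on $(a,b]$, and that
\[
\int|\nabla w_s|^p\le C_0L^p|E_s|\ \text{ for all }s,\qquad J'(s)\ge\tfrac L2|E_s|\ \text{ for a.e. }s.
\]
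Then $J(b)\ge cL(b-a)^{n+1}$ and $|E_b|\ge c(b-a)^n$, where $c=c(n,p,C_0)>0$.
\end{lemma}

\begin{proof}
By \eqref{sob} and H\"older's inequality, $J/L\le C|E_s|^{1+1/n}$. So $(J/L)'\ge c(J/L)^{n/(n+1)}$. Integration gives the first bound, and the second follows from it.
\end{proof}

\begin{lemma}\label{levels}
Let $w=a\pm u$, with $a$ constant, be nonnegative in $B_{2r}(Y)\subset\Omega$, where $Y$ is a Lebesgue point of $u$.
\begin{itemize}
\item[(i)] If $h\ge r$ and $h>w(Y)$, then $|\{w<h\}\cap B_r(Y)|\ge c\,(1-w(Y)/h)^nr^n$.
\item[(ii)] For each $\mu>0$ there is $N\ge1$, depending only on $\mu$ and the data, such that $|\{w\ge N(w(Y)+r)\}\cap B_r(Y)|\le\mu r^n$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in $B_{2r}(Y)$. Let $\psi_s=L(s-|X-Y|)$, with $L\ge1$ and $s\le2r$. Replacing $w$ by $\max(w,\psi_s)$ produces a competitor, and \eqref{basic} gives
\begin{equation}\label{cone}
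\int_{\{w<\psi_s\}}|\nabla w|^p\le CL^p|\{w<\psi_s\}| .
\end{equation}
For (i), apply Lemma \ref{ode} to $w_s=(\psi_s-w)^+$, with $L=h/r$ and $w(Y)/L\le s\le r$. Here $J'=L|E_s|$.

For (ii), take $s=2r$ and $L=k/r$ in \eqref{cone} to get
\begin{equation}\label{cacc}
\int_{\{w\le k\}\cap B_r(Y)}|\nabla w|^p\le Ck^pr^{n-p}\qquad(k\ge r).
\end{equation}
Let $h=2(w(Y)+r)$ and $g=\min\{j,\log_2^+(w/h)\}$, with $j\in\mathbb N$. Using \eqref{cacc} for $k=2h,4h,\dots,2^jh$, we find $\int_{B_r(Y)}|\nabla g|^p\le Cjr^{n-p}$. By (i), $g$ vanishes on a fixed fraction of $B_r(Y)$. Poincar\'e's inequality therefore gives
\[
j^p\,|\{w\ge2^jh\}\cap B_r(Y)|\le\int_{B_r(Y)}g^p\le Cjr^n .
\]
Since $p>1$, it suffices to take $j$ large.
\end{proof}

\begin{theorem}\label{holder}
There are universal $C$ and $\alpha>0$ such that, for $B_r(Z)\subset\Omega$ and $\rho\le r$,
\[
\osc_{B_\rho(Z)}u\le C(\rho/r)^\alpha\Big(\osc_{B_r(Z)}u+r\Big).
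\]
\end{theorem}

\begin{proof}
Let $\omega$ be the essential oscillation of $u$ on a ball $B_{5r}(Z)\subset\Omega$. One of $w=u-\inf u$ and $w=\sup u-u$, with extrema taken over that ball, is at least $\omega/2$ on half of $B_r(Z)$. Lemma \ref{levels}(ii), with radius $2r$, gives $\omega/2\le N(w(Y)+2r)$ for a.e. $Y\in B_r(Z)$. Thus $\osc_{B_r(Z)}u\le(1-\frac1{2N})\omega+2r$, and we iterate.
\end{proof}

In particular $\{u>0\}$ is open. If $G$ is differentiable in $\xi$, variations supported in this set give
\begin{equation}\label{EL}
\dv\big(\nabla_\xi G(X,\nabla u)\big)=mfu^{m-1}\quad\text{weakly in }\{u>0\}.
\end{equation}

\section{Upper and lower growth bounds}\label{S3}

Write $d(X)=\dist(X,\{u=0\})$. In this section and the next, $\Omega'\Subset\Omega$ is arbitrary, and positive constants such as $c,C,r_0$ may depend on $\Omega'$ and the data. After decreasing $r_0$, a statement already proved may therefore be used at points within distance $r_0$ of $\Omega'$, and for radii up to $4r_0$.

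\begin{theorem}\label{growth}
If $Z\in\Omega'$, $u(Z)=0$ and $r\le r_0$, then
\[
\sup_{B_r(Z)}u\le Cr\qquad\text{and}\qquad\int_{B_r(Z)}|\nabla u|^p\le Cr^n .
\]
\end{theorem}

\begin{proof}
Take $4r_0<\dist(\Omega',\partial\Omega)$ and let $S(r)=\sup_{B_r(Z)}u$. Suppose that $S=S(r)$ exceeds both $r$ and $S(2r)/4$. Choose $Y\in\overline B_r(Z)$ with $u(Y)=S$. Lemma \ref{levels}(i), for $w=4S-u$, $h=7S/2$ and radius $r/2$, gives
\[
|\{u>S/2\}\cap B_{2r}(Z)|\ge cr^n .
\]
Lemma \ref{levels}(ii), for $w=u$, center $Z$ and radius $2r$, then forces $S/2\le2Nr$ with $N$ universal. So in all cases
\[
\frac{S(r)}r\le\max\Big\{4N,\ \frac12\,\frac{S(2r)}{2r}\Big\}.
\]
Iterating up to scale $r_0$, where $u\le M$, we obtain the first estimate. The second is \eqref{cacc} with $k=Cr$.
\end{proof}

\begin{corollary}
Suppose that equation \eqref{EL} has the interior gradient estimate
\begin{equation}\label{int}
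\|\nabla u\|_{L^\infty(B_{r/2}(X))}\le C\Big(1+r^{-1}\sup_{B_r(X)}u\Big)\qquad\text{for }B_r(X)\subset\{u>0\}.
\end{equation}
Then $\|\nabla u\|_{L^\infty(\Omega')}\le C$.
\end{corollary}

\begin{proof}
If $u(X)>0$, use \eqref{int} with $r=\min(d(X),r_0)$, together with Theorem \ref{growth} or $u\le M$. On $\{u=0\}$ the gradient vanishes a.e.
\end{proof}

\begin{remark}\label{counter}
Estimate \eqref{int} does not involve the free boundary. It is classical for equations of $p$-Laplace type with H\"older coefficients \cite{L}, such as the model case with $A$ H\"older continuous.

Continuity of $A$ is not enough. Let $n\ge3$, $\Omega=B_{e^{-3}}$, $\ell=\log(1/|X|)$, $f=0$, $Q=1$ and $G=\langle A\xi,\xi\rangle$, where
\[
A=I-\frac n{(n-1)\ell}\Big(I-\frac{X\otimes X}{|X|^2}\Big),\qquad A(0)=I .
\]
Then $A$ is continuous and $\frac12I\le A\le I$, so the hypotheses of \cite{LT} hold. In polar coordinates one checks that $u=T+X_1\ell$ is a weak solution of $\dv(A\nabla u)=0$ for every constant $T$. Solutions of this kind appear in \cite{JMV}. If $T$ is large and $v-u\in H_0^1(\Omega)$, Poincar\'e's inequality gives
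\[
\mathfrak F(v)-\mathfrak F(u)=\int G(X,\nabla(v-u))-|\{v\le0\}|\ge\big(c(T-1)^2-1\big)|\{v\le0\}|\ge0 .
\]
So $u$ is a minimizer, and its gradient is unbounded near the origin.
\end{remark}

We turn to lower bounds. The next lemma is a known inward variation argument; see \cite[Chapter 5]{V}.

\begin{lemma}\label{strip}
If $Z\in\Omega'$, $u(Z)=0$ and $0<t\le r\le r_0$, then
\[
|\{0<u\le t\}\cap B_r(Z)|\le Ctr^{n-1}.
\]
\end{lemma}

\begin{proof}
Let $\eta=\min\{1,(2-|X-Z|/r)^+\}$ and take $v=(u-t\eta)^+$ in \eqref{basic}. By (G), we have $G(X,\xi+\zeta)-G(X,\xi)\le C|\zeta|(1+|\xi|)^{p-1}$ for $|\zeta|\le1$. Hence
\[
\epsilon\,|\{0<u\le t\eta\}|\le\frac{Ct}r\int_{B_{2r}(Z)}(1+|\nabla u|)^{p-1}+Ctr^n ,
\]
and Theorem \ref{growth} bounds the right side by $Ctr^{n-1}$.
\end{proof}

\begin{theorem}\label{lower}
There is a constant $\sigma\in(0,1)$ such that, if $Y\in\Omega'$, $d(Y)\le r\le r_0$ and $u(Y)<\sigma r/2$, then
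\begin{equation}\label{zeros}
|\{u=0\}\cap B_r(Y)|>\sigma^p\,\big|\{X:u(X)<\sigma(r/2-|X-Y|)\}\big| .
\end{equation}
In particular, $u(Y)\ge\sigma d(Y)/2$ whenever $Y\in\Omega'$ and $d(Y)\le r_0$.
\end{theorem}

\begin{proof}
Let $V$ be the left side of \eqref{zeros}. For $r/2\le s\le r$, put $\psi_s=\sigma(s-|X-Y|)$ and $E_s=\{u<\psi_s\}$, a neighborhood of $Y$. If \eqref{zeros} fails, then $V\le\sigma^p|E_s|$ for all these $s$. Taking $v=\max(u,\psi_s)$ in \eqref{basic}, we get
\[
\int_{E_s}|\nabla u|^p\le C\big(\sigma^p|E_s|+V+\sigma r|E_s|\big)\le C\sigma^p|E_s| ,
\]
provided $r_0\le\sigma^{p-1}$. Lemma \ref{ode}, for $(\psi_s-u)^+$ and $L=\sigma$, gives $|E_r|\ge cr^n$.

On the other hand, $B_r(Y)\subset B_{2r}(Z)$ for some zero $Z$ of $u$. So Lemma \ref{strip} gives $|E_r|\le V+C\sigma r^n\le C'\sigma r^n$. Neither $c$ nor $C'$ depends on $\sigma$, and we have a contradiction for small $\sigma$.

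For the last assertion take $r=d(Y)$, so that $V=0$.
\end{proof}

\begin{theorem}\label{nondeg}
If $Z\in\Gamma\cap\Omega'$ and $r\le r_0$, then $\sup_{B_r(Z)}u\ge cr$.
\end{theorem}

\begin{proof}
We may assume $u\le\kappa r/2$ in $B_r(Z)$, with $\kappa>0$ a universal constant chosen below. For $0\le s\le r/2$, define in this ball
\[
\psi_s=\kappa(|X-Z|-s)^+,\qquad w_s=(u-\psi_s)^+,\qquad E_s=\{w_s>0\}.
\]
Then $w_s$ has zero trace, and $E_s\ne\emptyset$ for $s>0$ because $Z\in\Gamma$. The competitor $v=u-w_s$ vanishes on $B_s(Z)$. So, if $r_0\le\kappa^{p-1}$, \eqref{basic} gives
\[
\lambda\int_{E_s}|\nabla u|^p+\epsilon\,|E_s\cap B_s(Z)|\le C(\kappa^p+\kappa r)|E_s|\le C_1\kappa^p|E_s| .
\]
Fix $\kappa$ with $C_1\kappa^p\le\epsilon/2$. Then $\frac d{ds}\int w_s=\kappa|E_s\setminus B_s(Z)|\ge\frac\kappa2|E_s|$. Lemma \ref{ode} yields $\int_{B_r(Z)}u\ge\int w_{r/2}\ge c\kappa r^{n+1}$.
\end{proof}

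\section{Hausdorff measure of the free boundary}\label{S4}

\begin{theorem}\label{density}
If $Z\in\Gamma\cap\Omega'$ and $r\le r_0$, then
\[
|\{u>0\}\cap B_r(Z)|\ge cr^n\qquad\text{and}\qquad|\{u=0\}\cap B_r(Z)|\ge cr^n .
\]
\end{theorem}

\begin{proof}
Theorems \ref{nondeg} and \ref{growth} give $Y\in B_{r/2}(Z)$ with $cr\le u(Y)\le Cd(Y)$. This proves the first bound. For the second, use \eqref{zeros} with $Y=Z$. By Theorem \ref{growth}, the set on its right side contains $B_{cr}(Z)$.
\end{proof}

We recall some standard facts from \cite[Chapter 3]{AFP}. An open set whose boundary has locally finite $\cH^{n-1}$ measure has locally finite perimeter. By De Giorgi's theorem, its perimeter measure is $\cH^{n-1}$ restricted to the reduced boundary, and its dilations about a reduced boundary point converge in $L^1_{\rm loc}$ to a half-space. By Federer's theorem, $\cH^{n-1}$-almost every point at which the set has neither density $0$ nor density $1$ belongs to the reduced boundary.

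\begin{theorem}\label{hausdorff}
The set $\{u>0\}$ is of locally finite perimeter in $\Omega$, and $\cH^{n-1}(\Gamma\setminus\red\{u>0\})=0$. If $Z\in\Gamma$ and $B_r(Z)\subset\Omega'$, then
\[
cr^{n-1}\le\cH^{n-1}(\Gamma\cap B_r(Z))\le Cr^{n-1}.
\]
\end{theorem}

\begin{proof}
By covering, we may assume $r\le r_0$. For small $t$, take a maximal family of disjoint balls $B_t(Z_i)$, $1\le i\le k$, centered on $\Gamma\cap B_r(Z)$. By Theorems \ref{growth} and \ref{density}, each meets $\{0<u\le Ct\}$ in measure at least $ct^n$. Lemma \ref{strip} gives $kt^{n-1}\le Cr^{n-1}$. The balls $B_{2t}(Z_i)$ cover $\Gamma\cap B_r(Z)$, so letting $t\to0$ proves the upper bound and the finiteness of the perimeter.

The lower bound follows from Theorem \ref{density} and the relative isoperimetric inequality. Theorem \ref{density} also shows that $\{u>0\}$ has density $0$ or $1$ at no point of $\Gamma$, so Federer's theorem applies.
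\end{proof}

\section{Jet flows and smoothness of flat free boundaries}\label{S5}

In this section $A=(a_{ij})$ is Lipschitz, symmetric and positive definite, $1\le m<2$, $f$ is bounded, and $0<Q\in C^{0,\beta}$ with $0<\beta\le1$. We fix any $\gamma\in(0,1)$ with $\gamma\le\beta$. Writing $|\xi|_A^2=\langle A\xi,\xi\rangle$, the kernel that corresponds to \eqref{P} is
\begin{equation}\label{jet}
\tfrac12|\xi|_A^2+f(u^+)^m+\tfrac12Q\chi_{\{u>0\}} .
\end{equation}
(With $Q$ in place of $\frac12Q$, as printed in \cite{LT}, the free boundary condition becomes $|\nabla u|_A^2=2Q$.)

We say that $\varphi^+$ \emph{touches} $u$ from above (below) at $Z\in\Gamma$ if $\varphi\in C^2$, $\varphi(Z)=0$, $\nabla\varphi(Z)\ne0$, and $u\le\varphi^+$ ($u\ge\varphi^+$) near $Z$. A \emph{viscosity solution} of \eqref{P} is a continuous $u\ge0$ that solves the equation in $\{u>0\}$ and is such that $|\nabla\varphi|_A^2\ge Q$ ($\le Q$) at every such contact point.

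The interior equation may be read in the weak or in the viscosity sense. We only use that, at a local maximum $X_0\in\{u>0\}$ of $u-\varphi$,
\begin{equation}\label{touch}
\tr(AD^2\varphi)\ge-\|\dv A\|_\infty|\nabla\varphi|-\|mfu^{m-1}\|_\infty ,
\end{equation}
and the symmetric statement at minima. For weak solutions this follows from the maximum principle: otherwise $u-\varphi-|X-X_0|^4$ would be a weak subsolution with a strict local maximum.

The following fact is well known. We prove it by an energy comparison in the spirit of \cite{DS}.

\begin{proposition}\label{visc}
A minimizer for the kernel \eqref{jet} is a viscosity solution of \eqref{P}.
\end{proposition}

\begin{proof}
The interior equation is \eqref{EL}. Suppose that $\varphi^+$ touches $u$ at $Z\in\Gamma$ and that $\pm(|\nabla\varphi|_A^2-Q)>0$ there. Upper signs refer to contact from below, lower signs to contact from above. Put
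\[
\psi=(1\mp\tau)\varphi\pm N\varphi^2\mp|X-Z|^2 .
\]
Choose $\tau\in(0,\frac12)$ small, then $N$ large, then $\rho$ small, so that in $B_\rho(Z)$
\[
N|\varphi|\le\tau,\qquad\pm(|\nabla\psi|_A^2-Q)>0,\qquad\pm\dv(A\nabla\psi)>C_*\ \text{ a.e.}
\]
Let $t=\rho^2/4$. In the first case $\psi\le u-|X-Z|^2$, and we set $v=\max(u,\psi+t)$ in $B_\rho(Z)$. In the second case $\psi\ge u+|X-Z|^2$ on $\{u>0\}$, and we set $v=\min(u,(\psi-t)^+)$.

In both cases $\{v\ne u\}$ is a nonempty open subset of $B_{\rho/2}(Z)$, and a.e. on it
\[
e(u)-e(v)\ge\langle A\nabla\psi,\nabla(u-v)\rangle .
\]
Indeed, where $u,v>0$ this is convexity. Where $u=0$ it reads $|\nabla\psi|_A^2\ge Q$. Where $v=0$ it follows from $Q\ge|\nabla\psi|_A^2$ and Cauchy's inequality. Integrating by parts gives $\int e(u)-e(v)>C_*\int|u-v|$, contrary to \eqref{basic}.
\end{proof}

We call $u$ \emph{$\eps$-flat in the direction $\nu$}, where $|\nu|=1$, if
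\[
(X\cdot\nu-\eps)^+\le u(X)\le(X\cdot\nu+\eps)^+\quad\text{in }B_1 .
\]

\begin{theorem}\label{main}
There is $\tilde\eps=\tilde\eps(n,\gamma)>0$ with the following property. Let $u$ be a viscosity solution of \eqref{P} in $B_1$, with $0\in\Gamma$, $A(0)=I$ and $Q(0)=1$. If $u$ is $\tilde\eps$-flat in the direction $e_n$ and
\[
[a_{ij}]_{C^{0,1}(B_1)}\le\tilde\eps,\qquad\|f\|_{L^\infty(B_1)}\le\tilde\eps,\qquad[Q]_{C^{0,\beta}(B_1)}\le\tilde\eps,
\]
then $\Gamma\cap B_{1/2}$ is a $C^{1,\gamma}$ graph in the direction $e_n$.
\end{theorem}

\begin{corollary}\label{reduced}
For a minimizer with kernel \eqref{jet}, $\Gamma$ is a $C^{1,\gamma}$ hypersurface near each point of $\red\{u>0\}$. The condition $\langle A\nabla u,\nabla u\rangle=Q$ holds classically at these points, and hence $\cH^{n-1}$-a.e. on $\Gamma$.
\end{corollary}

We collect the effect of the coefficients in one rotation invariant condition.

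\begin{definition}
A continuous $u\ge0$ in $B_1$ belongs to $\cS(\delta)$ if the following hold for $\varphi\in C^2$.
\begin{itemize}
\item[(S1)] At a local maximum of $u-\varphi$ in $\{u>0\}$, we have $\Delta\varphi\ge-\delta(1+|\nabla\varphi|+|D^2\varphi|)$. At a local minimum in $\{u>0\}$, we have $\Delta\varphi\le\delta(1+|\nabla\varphi|+|D^2\varphi|)$.
\item[(S2)] At a point of $\Gamma$ where $\varphi^+$ touches $u$ from above, $|\nabla\varphi|\ge1-\delta$. Where it touches from below, $|\nabla\varphi|\le1+\delta$.
\end{itemize}
\end{definition}

For a solution $u$ of \eqref{P}, a point $Z\in\Gamma$ and $T=A(Z)^{1/2}$, put
\[
u_{Z,r}(Y)=\frac{u(X)}{r\sqrt{Q(Z)}},\qquad X=Z+rTY .
\]
This function solves a problem of the same form. Its matrix is $T^{-1}A(X)T^{-1}$, its free boundary datum is $Q(X)/Q(Z)$, and its right side is the original one multiplied by $r/\sqrt{Q(Z)}$. Under the hypotheses of Theorem \ref{main}, \eqref{touch} and the free boundary condition therefore give
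\begin{equation}\label{scale}
u_{Z,r}\in\cS(C\tilde\eps r^\gamma)\qquad\text{for }Z\in\Gamma\cap B_{3/4},\quad r\le1/8 .
\end{equation}

Besides properties of harmonic functions, the proof of Theorem \ref{main} uses one outside result, the interior H\"older estimate of Krylov and Safonov (see \cite{T}). It implies that continuous viscosity solutions of
\begin{equation}\label{KS}
|\Delta w|\le1+|\nabla w|+\tfrac12|D^2w|,\qquad|w|\le1,
\end{equation}
in an open set are equicontinuous on its compact subsets.

\begin{lemma}\label{key}
Let $u_k\in\cS(\delta_k)$ be $\eps_k$-flat in the direction $e_n$, where $\eps_k\to0$ and $\delta_k/\eps_k\to0$. Along a subsequence, there is a harmonic function $H$ in $B_{3/4}$, even in $X_n$ and with $|H|\le1$, such that for every $\eta>0$ and all large $k$,
\begin{equation}\label{trap}
\big(X_n+\eps_k(H-\eta)\big)^+\le u_k\le\big(X_n+\eps_k(H+\eta)\big)^+\quad\text{in }B_{1/2}.
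\end{equation}
\end{lemma}

\begin{proof}
Put $B=B_{3/4}$, $w_k=(u_k-X_n)/\eps_k$ and $D_k=\{u_k>0\}\cup\Gamma(u_k)$. Flatness gives
\[
w_k\ge-1\ \text{ in }B_1,\qquad w_k\le1\ \text{ on }D_k,\qquad\Gamma(u_k)\subset\{|X_n|\le\eps_k\}.
\]
In $\{X_n>\eps_k\}$ we have $u_k>0$, so by (S1) $w_k$ satisfies \eqref{KS} there for large $k$. A subsequence thus converges locally uniformly in $B_1\cap\{X_n>0\}$ to a continuous function $h$ with $|h|\le1$. Extend $h$ evenly in $X_n$.

Let $H$ and $\Psi$ be the Poisson integrals in $B$ of $h$ and of the integrable function $|X_n|^{-1/2}$. Both are even in $X_n$. Moreover $|H|\le1$, $H$ attains the boundary values $h$ off the equator $\partial B\cap\{X_n=0\}$, and $\Psi\to+\infty$ at the equator. The function
\[
P=\Psi+3-|X|^2-X_n
\]
satisfies $P\ge1$ and $\Delta P=-2n$ in $B$, and $\partial_nP=-1$ on $\{X_n=0\}$. Fix $\eta>0$. We claim that the sets
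\[
K_k^+=\{X\in B\cap D_k:w_k\ge H+\eta P\},\qquad K_k^-=\{X\in B:w_k\le H-\eta P\}
\]
are empty for large $k$. This gives \eqref{trap}, since $P$ is bounded on $B_{1/2}$ and $\eta$ is arbitrary.

\emph{The sets stay away from $\partial B$.} On $K_k^\pm$ we have $|w_k|\le1$. Hence $X_n\ge-\eps_k$ there, and
\begin{equation}\label{away}
\eta\le\eta P\le|w_k-H|\le2 .
\end{equation}
Suppose that points $X_k\in K_k^\pm$ converge, along a subsequence, to a point of $\partial B$. If the limit lies on the open upper hemisphere, then $(w_k-H)(X_k)\to0$. If it lies on the equator, then $P(X_k)\to\infty$. Both contradict \eqref{away}. So for large $k$ the sets $K_k^\pm$ are compact and lie in a fixed ball $B'\Subset B$, on which $H$ and $P$ have bounded derivatives.

\emph{The set $K_k^+$ is empty.} Otherwise, with $\varphi=H+\eta P$, the function $w_k-\varphi$ attains its maximum $c_k$ over $B\cap D_k$ at a point $X_k\in B'$. Put $\psi_k=X_n+\eps_k(\varphi+c_k)$. Then $u_k\le\psi_k^+$ in $B$ and $u_k(X_k)=\psi_k(X_k)$. If $u_k(X_k)>0$, then (S1) gives
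\[
-2n\eta\eps_k=\Delta\psi_k\ge-C\delta_k .
\]
If $X_k\in\Gamma(u_k)$, then $X_k$ is within $\eps_k$ of the plane $\{X_n=0\}$, on which $\partial_n\varphi=-\eta$. So (S2) gives
\[
1-\delta_k\le|\nabla\psi_k(X_k)|=1-\eta\eps_k+O(\eps_k^2).
\]
The constants here do not depend on $k$, and $\delta_k=o(\eps_k)$. Both alternatives are thus impossible for large $k$.

\emph{The set $K_k^-$ is empty.} Otherwise, with $\varphi=H-\eta P$, the function $w_k-\varphi$ attains its minimum $c_k$ over $B$ at a point $X_k\in B'$. With $\psi_k$ defined as before, $u_k\ge\psi_k^+$ in $B$ and $u_k(X_k)=\psi_k(X_k)$. Since $\nabla\psi_k(X_k)\ne0$, the function $u_k$ cannot vanish identically near $X_k$. So $X_k\in D_k$. Now (S1) gives $2n\eta\eps_k\le C\delta_k$, or (S2) gives $1+\eta\eps_k+O(\eps_k^2)\le1+\delta_k$. Again both are impossible for large $k$.
\end{proof}

\begin{theorem}[Improvement of flatness]\label{improve}
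There are $\theta\in(0,\frac12)$ and $\eps_0,C>0$, depending only on $n$ and $\gamma$, with the following property. Let $0<\eps\le\eps_0$, and let $u\in\cS(\eps_0\eps)$ be $\eps$-flat in a direction $\nu$, with $0\in\Gamma(u)$. Then $u(\theta\,\cdot)/\theta$ is $\theta^\gamma\eps$-flat in a direction $\nu'$ with $|\nu'-\nu|\le C\eps$.
\end{theorem}

\begin{proof}
There is $C_0=C_0(n)$ such that every harmonic $H$ in $B_{3/4}$ with $|H|\le1$ satisfies
\[
|\nabla H(0)|\le C_0,\qquad|H(X)-H(0)-\nabla H(0)\cdot X|\le C_0|X|^2\quad\text{in }B_{1/2}.
\]
Take $C=2C_0$, and $\theta$ with $3C_0\theta^2\le\theta^{1+\gamma}$. Suppose that no $\eps_0$ works. Counterexamples for $\eps_0=1/k$, rotated so that $\nu=e_n$, form a sequence to which Lemma \ref{key} applies.

Since $u_k(0)=0$, the lower bound in \eqref{trap} gives $H(0)\le\eta$. Since $0$ is a limit of points where $u_k>0$, the upper bound gives $H(0)\ge-\eta$. Hence $H(0)=0$. Also $\partial_nH(0)=0$, so
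\[
\nu_k:=\frac{e_n+\eps_k\nabla H(0)}{|e_n+\eps_k\nabla H(0)|}=e_n+\eps_k\nabla H(0)+O(\eps_k^2).
\]
Take $\eta=C_0\theta^2$. For large $k$ we have $|\nu_k-e_n|\le C\eps_k$ and, in $B_\theta$,
\[
|X_n+\eps_k(H\pm\eta)-X\cdot\nu_k|\le2C_0\theta^2\eps_k+O(\eps_k^2)\le\theta^{1+\gamma}\eps_k .
\]
By \eqref{trap}, $u_k$ is not a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z\in\Gamma\cap B_{3/4}$. The quantities $|Z_n|$, $|T-I|$ and $|Q(Z)-1|$ are at most $C\tilde\eps$, so $u_{Z,1/8}$ is $C\tilde\eps$-flat in the direction $e_n$. Put $\eps=C\tilde\eps/\eps_0$, with $C$ also as large as in \eqref{scale}, and take $\tilde\eps$ so small that $\eps\le\eps_0$.

By \eqref{scale}, Theorem \ref{improve} and induction, $u_{Z,\theta^j/8}$ is $\theta^{j\gamma}\eps$-flat in a direction $\nu_j$, where $\nu_0=e_n$ and $|\nu_{j+1}-\nu_j|\le C\theta^{j\gamma}\eps$. So $\nu_j$ converges to some $\nu$, and $u_{Z,r}$ is $C\tilde\eps r^\gamma$-flat in the direction $\nu$ for every $r\le1/8$.

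Put $q=q(Z)=\sqrt{Q(Z)}\,T^{-1}\nu$. Then $|q-e_n|\le C\tilde\eps$ and $\langle A(Z)q,q\rangle=Q(Z)$. Taking $r=2|X|$, we obtain for $|X|<1/20$
\begin{equation}\label{expand}
\big(q\cdot X-C\tilde\eps|X|^{1+\gamma}\big)^+\le u(Z+X)\le\big(q\cdot X+C\tilde\eps|X|^{1+\gamma}\big)^+ .
\end{equation}
Consequently
\begin{equation}\label{plane}
|q\cdot(W-Z)|\le C\tilde\eps|W-Z|^{1+\gamma}\qquad\text{for }W\in\Gamma\cap B_{1/20}(Z).
\end{equation}
Write $X=(X',X_n)$. For small $\tilde\eps$, \eqref{plane} implies $|W_n-Z_n|\le|W'-Z'|$.

By flatness, each vertical line over $\{|X'|<2/3\}$ meets $\Gamma$, and only in $\{|X_n|\le\tilde\eps\}$. By the last inequality it does so exactly once, at a height $g(X')$. With $a(Z')=-q'/q_n$, \eqref{plane} gives
\[
|g(W')-g(Z')-a(Z')\cdot(W'-Z')|\le C\tilde\eps|W'-Z'|^{1+\gamma}
\]
for $|W'-Z'|<1/40$. So $\nabla g=a$. Comparing the expansions at two nearby points $Z',W'$ on a ball of radius $|W'-Z'|$ gives $|a(W')-a(Z')|\le C\tilde\eps|W'-Z'|^\gamma$. Thus $g$ is $C^{1,\gamma}$ on $\{|X'|\le1/2\}$.
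\end{proof}

\begin{proof}[Proof of Corollary \ref{reduced}]
Let $Z\in\red\{u>0\}$ and $u_r=u_{Z,r}$. By Proposition \ref{visc}, $u_r$ satisfies (S1) and (S2) in any fixed ball, with $\delta\to0$ as $r\to0$. After a rotation, $\{u_r>0\}\to\{Y_n>0\}$ in $L^1_{\rm loc}$. By Theorem \ref{density}, in any fixed ball $\Gamma(u_r)$ then lies in a strip $\{|Y_n|\le o(1)\}$, with $u_r>0$ above the strip and $u_r=0$ below it.

By Theorems \ref{holder} and \ref{growth}, along a sequence $r\to0$ the functions $u_r$ converge locally uniformly to some $u_0$ with $0\le u_0\le C|Y|$. The limit is harmonic in $\{Y_n>0\}$ and vanishes elsewhere. Odd reflection and Liouville's theorem give $u_0=aY_n^+$ with $a\ge0$.

Suppose $a\ne1$, and put
\[
\varphi=\tfrac{1+a}2\,Y_n+\tau\,(nY_n^2-|Y'|^2),\qquad\text{so that }\Delta\varphi=2\tau,
\]
where $\tau$ is small and has the sign of $a-1$. If $a>1$, then $u_0>\varphi$ on $\partial B_{1/2}$ and $|\nabla\varphi|>1$ on $\overline B_{1/2}$. Since $u_r(0)=\varphi(0)$, for small $r$ the function $u_r-\varphi$ has an interior minimum in $B_{1/2}$. If $a<1$, then $u_0<\varphi$ on $\partial B_{1/2}\cap\{Y_n\ge0\}$ and $0<|\nabla\varphi|<1$ on $\overline B_{1/2}$. So the maximum of $u_r-\varphi$ over $\overline{\{u_r>0\}}\cap\overline B_{1/2}$ is attained in $B_{1/2}$. As in Lemma \ref{key}, either extremum contradicts (S1) or (S2) for small $r$.

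Hence $a=1$. Uniform convergence and the strip property show that $u_r$ satisfies the hypotheses of Theorem \ref{main} for some small $r$. Thus $\Gamma$ is $C^{1,\gamma}$ near $Z$.

A weak solution with H\"older coefficients and bounded right side is $C^{1,\gamma}$ up to any $C^{1,\gamma}$ boundary portion on which it vanishes \cite[Corollary 8.36]{GT}. So $\nabla u$ extends continuously to $\Gamma$ near $Z$ from the positive side, and \eqref{expand} gives $\langle A\nabla u,\nabla u\rangle=Q$ there. The last assertion follows from Theorem \ref{hausdorff}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

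\bibitem{ASW} J. Andersson, H. Shahgholian and G. S. Weiss, \emph{Variational linearization in free boundary problems revisited}, arXiv:2612.39253.

\bibitem{C} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part II: Flat free boundaries are Lipschitz}, Comm. Pure Appl. Math. 42 (1989), 55--78.

\bibitem{CC} L. A. Caffarelli and A. C\'ordoba, \emph{Uniform convergence of a singular perturbation problem}, Comm. Pure Appl. Math. 48 (1995), 1--12.

\bibitem{DP} D. Danielli and A. Petrosyan, \emph{A minimum problem with free boundary for a degenerate quasilinear operator}, Calc. Var. Partial Differential Equations 23 (2005), 97--124.

\bibitem{D} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011), 223--238.

\bibitem{DS} D. De Silva and O. Savin, \emph{Almost minimizers of the one-phase free boundary problem}, Comm. Partial Differential Equations 45 (2020), 913--930.

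\bibitem{DT} E. DiBenedetto and N. S. Trudinger, \emph{Harnack inequalities for quasi-minima of variational integrals}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 295--308.

\bibitem{Fa} A. Farah, \emph{A degenerate one-phase free boundary problem arising from the Alt--Phillips equation for negative powers}, arXiv:2607.17009.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{JMV} T. Jin, V. Maz'ya and J. Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris 347 (2009), 773--778.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{LT} R. Leit\~ao and E. V. Teixeira, \emph{Regularity and geometric estimates for minima of discontinuous functionals}, arXiv:1111.2625; Rev. Mat. Iberoam. 31 (2015), 69--108. Our comments refer to the arXiv text.

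\bibitem{L} G. M. Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations 16 (1991), 311--361.

\bibitem{PV} A. Petrosyan and E. Valdinoci, \emph{Geometric properties of Bernoulli-type minimizers}, Interfaces Free Bound. 7 (2005), 55--78.

\bibitem{PT} D. dos Prazeres and E. V. Teixeira, \emph{Cavity problems in discontinuous media}, arXiv:1512.02002.

\bibitem{S} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{T} N. S. Trudinger, \emph{Comparison principles and pointwise estimates for viscosity solutions of nonlinear elliptic equations}, Rev. Mat. Iberoam. 4 (1988), 453--468.

\bibitem{V} B. Velichkov, \emph{Regularity of the One-phase Free Boundaries}, Lecture Notes of the Unione Matematica Italiana 28, Springer, 2023.

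\end{thebibliography}

\end{document}
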